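\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{S^{n-1}}
\newcommand{\KG}{\mathcal K_G}
\newcommand{\Ko}{\mathcal K_o^n}
\newcommand{\Cq}{\widetilde C_q}
\newcommand{\Wq}{\widetilde W_{n-q}}
\newcommand{\Cb}{\overline C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniqueness, stability and symmetry]
{Uniqueness, Stability and Symmetry in the Dual Minkowski Problem
under Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Math Subject Classification}: 52A40, 52A38}
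\thanks{{\it Keywords}: dual Minkowski problem, group symmetry, uniqueness,
stability, subspace mass inequality}

\begin{abstract}
Let $0<q<n$ and let $G\subset O(n)$ have no nonzero fixed points. Shan
characterized the $q$-th dual curvature measures of $G$-invariant convex bodies
by a subspace mass inequality. We prove that the invariant solution is unique
and depends H\"older continuously on the measure. In total variation the
exponent is $1/(n-1)$, which is optimal for every finite $G$. We also show that
the invariance of the body cannot be removed from the characterization: a
convex body with even dual curvature measure can have almost all of that
measure on a single line, and this happens exactly when $q\le n-1$.
\end{abstract}

\maketitle

\section{Introduction}

Minkowski-type problems ask to recover a convex body in $\R^n$, $n\ge2$, from a
measure on the unit sphere. One wants to know which measures occur, whether the
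measure determines the body, and how the body depends on the measure. For the
surface area measure, the first two questions have classical answers. For the
third, see Diskant \cite{Diskant}, Hug and Schneider \cite{HS}, and
B\"or\"oczky, Machado, and Ramos \cite{BMR}, who obtained the sharp H\"older
exponent $1/(n-1)$.

The dual Minkowski problem of Huang, Lutwak, Yang, and Zhang \cite{HLYZ}
concerns the dual curvature measures $\Cq(K,\cdot)$, $q\in\R$. For $q<0$,
existence and uniqueness are due to Zhao \cite{Zhao17}. The case $q=n$ is the
logarithmic Minkowski problem, whose origin-symmetric existence part was solved
in \cite{BLYZ13}. For $0<q<n$, the works \cite{HLYZ,Zhao18,BHP,BLYZZ} show that
a nonzero finite even measure $\mu$ is the $q$-th dual curvature measure of an
origin-symmetric convex body if and only if
\begin{equation}\label{mass}
\frac{\mu(\Sph\cap\xi)}{\mu(\Sph)}<\min\left\{\frac{\dim\xi}{q},1\right\}
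\end{equation}
for all subspaces $\xi$ with $0<\dim\xi<n$. We call such subspaces proper.
Condition \eqref{mass} is the \textit{$q$-th subspace mass inequality}. Weaker
bounds for non-symmetric bodies were given by Eller and Henk \cite{EH}.

For a subgroup $G\subset O(n)$, let $\KG$ be the class of convex bodies $K$
with $gK=K$ for all $g\in G$. Let $\Ko$ be the class of convex bodies with the
origin in their interior. Shan \cite{Shan} extended the above characterization
to every $G$ with no nonzero fixed points: a $G$-invariant measure has a
solution in $\KG$ if and only if \eqref{mass} holds on the proper $G$-invariant
subspaces. B\"or\"oczky, Mui, and Zhang \cite{BMZ} proved a weighted version.
Both are existence theorems. Uniqueness for even data is studied by Xiong and
Yang \cite{XY}, and the stability of related Brunn--Minkowski inequalities by
Ding, Gao, and Li \cite{DGL}.

Our first result turns Shan's characterization into a one-to-one
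correspondence.

\begin{theorem}\label{thm:unique}
Let $0<q<n$, let $G\subset O(n)$ be a subgroup with no nonzero fixed points,
and let $\mu$ be a nonzero finite $G$-invariant Borel measure on $\Sph$. The
following are equivalent:
\begin{itemize}
\item[(i)] \eqref{mass} holds for every proper $G$-invariant subspace;
\item[(ii)] \eqref{mass} holds for every proper subspace;
\item[(iii)] there is exactly one $K\in\KG$ with $\Cq(K,\cdot)=\mu$.
\end{itemize}
In this case $K$ and $\mu$ have the same orthogonal symmetries. The map
$K\mapsto\Cq(K,\cdot)$ is a homeomorphism from $\KG$, with the Hausdorff
metric, onto the set of these measures, with the weak topology.
\end{theorem}

The equivalence of (i) and (ii) answers the question in
\cite[Section~7]{Shan}. The hypothesis on the group is optimal: uniqueness
fails for every $G$ with a nonzero fixed point and every $0<q<n$
(Proposition~\ref{prop:fixed}).

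Uniqueness comes from a quantitative estimate. For $K,M\in\Ko$, put
\[
d(K,M)=\min\left\{\log\frac ba:\ a,b>0,\ aK\subset M\subset bK\right\},
\qquad
\Cb_K=\frac{\Cq(K,\cdot)}{\Cq(K,\Sph)}.
\]
Let $\kappa(K)$ be the ratio of the largest to the smallest distance from the
origin to a point of $\partial K$. We write $\|\cdot\|_{TV}$ for the total
variation norm and $d_W$ for the $1$-Wasserstein distance.

\begin{theorem}\label{thm:stable}
Let $0<q<n$ and let $G\subset O(n)$ be a subgroup with no nonzero fixed points.
For all $K,M\in\KG$,
\begin{align}
\min\{d(K,M),1\}^{n-1}
&\le\frac{C_n\,\kappa(K)^{n-q+2}}{n-q}\,\|\Cb_K-\Cb_M\|_{TV},\label{TV}\\
\min\{d(K,M),1\}^{n}
&\le\frac{C_n\,\kappa(K)^{n-q+3}}{n-q}\,d_W(\Cb_K,\Cb_M),\label{Wass}
\end{align}
where $C_n$ depends only on $n$. If $G$ is finite, the power $n-1$ in
\eqref{TV} cannot be lowered, even if the constant is allowed to depend on $K$.
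\end{theorem}

No bound on the shape of $M$ is assumed, and the constants do not depend on
$G$. For $G=\{\pm I\}$, this is a stability theorem for the even dual Minkowski
problem. We do not know whether the power $n$ in \eqref{Wass} can be lowered to
$n-1$.

The proof uses the logarithmic Brunn--Minkowski inequality. It was conjectured
in \cite{BLYZ12}, proved for origin-symmetric bodies in the preprint
\cite{OpenAI}, and extended to centered bodies in the preprint \cite{LSX} of
Liu, Sun, and Xiong. We pass from volume to dual mixed volumes by integrating
over dilations and applying the Pr\'ekopa--Leindler inequality. Liu, Lu, and
Sun \cite{LLS} use this device for other functionals; see also Saroglou
\cite{Saroglou}. It gives concavity, but no remainder term. The additional step
is to apply it with a slightly larger index $q+\eps$, and with a weight body
chosen so that the dual curvature measure of $K$ hardly changes.

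It is natural to hope that \eqref{mass} decides the dual Minkowski problem for
invariant data with no symmetry required of the solution. For $q\le1$ this is
true, because \eqref{mass} then holds for every dual curvature measure. Our
last theorem shows that it is false for $1<q\le n-1$, already for
$G=\{\pm I\}$, and that no weaker mass bound can take the place of
\eqref{mass}.

\begin{theorem}\label{thm:example}
Let $0<q\le n$ and $e\in\Sph$. Then
\[
\sup\left\{\Cb_K(\{e,-e\}):\ K\in\Ko,\ \Cq(K,\cdot)\text{ is even}\right\}=1
\]
if and only if $q\le n-1$. In particular, for $1<q\le n-1$ there are even
measures which are the $q$-th dual curvature measure of a body in $\Ko$, but of
no origin-symmetric body.
\end{theorem}

The construction is elementary and does not use the logarithmic
Brunn--Minkowski inequality.

\section{Preliminaries}

Our general reference is \cite{Schneider}. We write $V$ for volume, $B^n$ for
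the unit ball, and $h_K$, $\rho_K$, $\nu_K$, $S_K$ for the support function,
radial function, outer unit normal, and surface area measure of $K\in\Ko$. The
Wulff shape of a positive continuous function $h$ on $\Sph$ is
\[
[h]=\{x\in\R^n:\ip xv\le h(v)\text{ for all }v\in\Sph\}.
\]
One has $h_{[h]}\le h$, with equality $S_{[h]}$-almost everywhere
\cite[Section~7.5]{Schneider}. The letters $c_n,C_n$ denote positive constants
that depend only on $n$ and may change from line to line.

The radial Gauss map $\alpha_K(u)=\nu_K(\rho_K(u)u)$ is defined for almost
every $u\in\Sph$. For bounded Borel functions $f$,
\begin{equation}\label{Cq}
\begin{aligned}
\int_{\Sph}f\,d\Cq(K,\cdot)
&=\frac1n\int_{\Sph}f(\alpha_K(u))\rho_K(u)^q\,du\\
&=\frac1n\int_{\partial K}f(\nu_K(x))\ip x{\nu_K(x)}|x|^{q-n}\,
d\mathcal H^{n-1}(x).
\end{aligned}
\end{equation}
This measure has the same null sets as $S_K$, and it is weakly continuous in
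$K$ \cite{HLYZ}. Its total mass is the dual quermassintegral $\Wq(K)$, and
$V_K=\widetilde C_n(K,\cdot)$ is the cone-volume measure.

For $K,Q\in\Ko$ and $0<p<n$, the dual mixed volume is
\begin{equation}\label{layers}
\widetilde V_p(K,Q)=\frac1n\int_{\Sph}\rho_K^p\rho_Q^{n-p}\,du
=\frac{p(n-p)}n\int_\R e^{(p-n)s}V(K\cap e^sQ)\,ds.
\end{equation}
The second equality follows from
$V(K\cap e^sQ)=\frac1n\int\min\{\rho_K,e^s\rho_Q\}^n\,du$ and Fubini's theorem.
For continuous $f$, the variational formula of \cite{HLYZ,LYZ} reads
\begin{equation}\label{variation}
\frac d{dt}\Big|_{t=0}\widetilde V_p([he^{tf}],Q)
=\frac pn\int_{\Sph}(f\circ\alpha_{[h]})\,\rho_{[h]}^p\,\rho_Q^{n-p}\,du.
\end{equation}

To a pair $K,M\in\Ko$ we associate the functions
\begin{equation}\label{phipsi}
\phi=\log\frac{h_M}{h_K},\qquad\psi=\log\frac{\rho_M}{\rho_K},\qquad
A=\phi\circ\alpha_K-\psi
\end{equation}
on $\Sph$. Inclusions can be read off from either support or radial functions.
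Hence $\phi$ and $\psi$ have the same maximum and the same minimum, and
$d(K,M)=\max\psi-\min\psi$. For $v=\alpha_K(u)$ we have
$h_K(v)=\rho_K(u)\ip uv$, so
\begin{equation}\label{Apos}
A(u)=\log\frac{h_M(v)}{\ip{\rho_M(u)u}v}\ge0.
\end{equation}
Also $\kappa(M)\le e^{d(K,M)}\kappa(K)$. If $rB^n\subset K\subset RB^n$, then
$h_K$ is $R$-Lipschitz and $1/\rho_K$ is $(1/r)$-Lipschitz. Thus $\log h_K$ and
$\log\rho_K$ are $\kappa(K)$-Lipschitz on $\Sph$.

A convex body is centered if its centroid is the origin. If $G$ has no nonzero
fixed points, every body in $\KG$ is centered, since $G$ fixes its centroid. We
shall use the following four results.

\begin{lemma}[Theorem 1.1, \cite{Shan}]\label{lem:Shan}
Under the hypotheses of Theorem~\ref{thm:unique}, condition \textup{(i)} holds
if and only if $\mu=\Cq(K,\cdot)$ for some $K\in\KG$.
\end{lemma}

\begin{lemma}[B\"or\"oczky--Henk \cite{BH}]\label{lem:BH}
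If $K$ is a centered convex body, then
$V_K(\Sph\cap\xi)\le\frac{\dim\xi}nV(K)$ for every subspace $\xi$.
\end{lemma}

\begin{lemma}[Theorem 1.1, \cite{LSX}]\label{lem:LSX}
If $K,M$ are centered convex bodies and $0<t<1$, then
$V([h_K^{1-t}h_M^t])\ge V(K)^{1-t}V(M)^t$.
\end{lemma}

\begin{lemma}[Diskant \cite{Diskant}]\label{lem:Diskant}
Let $K,M$ be convex bodies of equal volume. Define $\gamma\ge0$ by
$\frac1n\int h_M\,dS_K=(1+\gamma)V(K)$, and let $r$ be the largest number such
that $K$ contains a translate of $rM$. Then
\[
\left((1+\gamma)^{\frac1{n-1}}-r\right)^n\le(1+\gamma)^{\frac n{n-1}}-1.
\]
\end{lemma}

A proof of the last lemma is in \cite[Section~7.2]{Schneider}. In Sections
3--5, we assume that $0<q<n$ and that $G$ has no nonzero fixed points.

\section{Measure concentration on arbitrary subspaces}

The intersections of a $G$-invariant body with balls about the origin are all
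centered. This gives the mass inequality on every subspace, invariant or not.

\begin{proposition}\label{prop:mass}
If $K\in\KG$, then $\Cq(K,\cdot)$ satisfies \eqref{mass} for every proper
subspace $\xi$.
\end{proposition}

\begin{proof}
Since $S_K$ is not concentrated on $\xi$, we have $\Cb_K(\Sph\cap\xi)<1$. Put
$K_s=K\cap e^sB^n\in\KG$. Insert
\[
|x|^{q-n}=(n-q)\int_{\log|x|}^\infty e^{(q-n)s}\,ds
\]
into \eqref{Cq}. The part of $\partial K$ inside the open ball of radius $e^s$
lies in $\partial K_s$ and has the same normals there. Therefore
\begin{align*}
\Cq(K,\Sph\cap\xi)&\le(n-q)\int_\R e^{(q-n)s}V_{K_s}(\Sph\cap\xi)\,ds\\
&<\frac{\dim\xi}n(n-q)\int_\R e^{(q-n)s}V(K_s)\,ds
=\frac{\dim\xi}q\,\Wq(K),
\end{align*}
by Lemma~\ref{lem:BH} and \eqref{layers}. The second inequality is strict
because $K_s$ is a ball when $s$ is sufficiently negative.
\end{proof}

\section{Estimates for dual quermassintegrals}

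In this section we bound from below the deficit
\[
\mathcal D(K,M)=\int_{\Sph}\log\frac{h_M}{h_K}\,d\Cb_K
-\frac1q\log\frac{\Wq(M)}{\Wq(K)}.
\]
It is unchanged when either body is dilated. We start with concavity.

\begin{lemma}\label{lem:concave}
Let $0<p<n$ and $Q\in\KG$. Then $f\mapsto\log\widetilde V_p([e^f],Q)$ is
concave on the space of continuous $G$-invariant functions on $\Sph$.
\end{lemma}

\begin{proof}
Let $f_t=(1-t)f_0+tf_1$ and $s_t=(1-t)s_0+ts_1$, where $s_0,s_1\in\R$ and
$0\le t\le1$. The bodies $P_t=[e^{f_t}]\cap e^{s_t}Q$ are $G$-invariant, hence
centered. For $i=0,1$ we have $h_{P_i}\le e^{f_i}$ and $h_{P_i}\le e^{s_i}h_Q$.
Thus $[h_{P_0}^{1-t}h_{P_1}^t]\subset P_t$, and Lemma~\ref{lem:LSX} gives
$V(P_t)\ge V(P_0)^{1-t}V(P_1)^t$. Now apply the one-dimensional
Pr\'ekopa--Leindler inequality to the last integral in \eqref{layers}.
\end{proof}

We would like to raise the index from $q$ to $p=q+\eps$ while keeping
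$\rho_K^p\rho_Q^{n-p}=\rho_K^q$. The star body $Q$ defined by this equation
need not be convex, but the following approximation is enough.

\begin{lemma}\label{lem:Q}
There is $c_n\in(0,1/2]$ with the following property. Let $K\in\KG$,
$\eps=c_n(n-q)\kappa(K)^{-2}$, and $p=q+\eps$. Then there is $Q\in\KG$ with
\[
\left|\log\frac{\rho_K^p\rho_Q^{n-p}}{\rho_K^q}\right|\le\frac\eps{8n}
\qquad\text{on }\Sph.
\]
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(K)\ge1$. The function $x\mapsto\log\rho_K(x/|x|)$ is
$2\kappa$-Lipschitz on $\{|x|\ge1/2\}$. Convolve it with a standard radial
mollifier of radius $1/(16n\kappa)$, and restrict the result to $\Sph$. This
gives a smooth $G$-invariant function $\chi$ with
\[
|\chi-\log\rho_K|\le\frac1{8n},\qquad\|\nabla^2\chi\|\le C_n\kappa^2,
\]
where $\nabla^2$ is the spherical Hessian. Put
$\beta=\eps/(n-p)\le2c_n\kappa^{-2}$ and $g=e^{\beta\chi}$. If $c_n$ is small
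enough, then
\[
\nabla^2g+gI
=g\left(I+\beta\nabla^2\chi+\beta^2\nabla\chi\otimes\nabla\chi\right)\ge0.
\]
So the $1$-homogeneous extension of $g$ is convex, and $\rho_Q=1/g$ defines a
body $Q\in\KG$. The logarithm in the statement equals
$\eps(\log\rho_K-\chi)$.
\end{proof}

For $p>0$, let $\sigma_p$ be the probability measure on $\Sph$ whose density is
proportional to $\rho_K^p$. We use the notation \eqref{phipsi}.

\begin{proposition}\label{prop:gap}
If $K,M\in\KG$ and $d(K,M)\le1/(4n)$, then
\[
\mathcal D(K,M)\ge\frac{c_n(n-q)}{\kappa(K)^2}\int_{\Sph}A\,d\sigma_q.
\]
\end{proposition}

\begin{proof}
For $p>0$ and a probability measure $\sigma$ on $\Sph$, set
\[
J_p(\sigma)=\frac1p\log\int e^{p\psi}\,d\sigma-\int\psi\,d\sigma.
\]
By \eqref{Cq},
\begin{equation}\label{DAJ}
\mathcal D(K,M)=\int A\,d\sigma_q-J_q(\sigma_q).
\end{equation}
Take $\eps,p,Q$ from Lemma~\ref{lem:Q}, and let $\sigma'$ be the probability
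measure with density proportional to $\rho_K^p\rho_Q^{n-p}$. By
Lemma~\ref{lem:concave}, the function
$t\mapsto\frac1p\log\widetilde V_p([h_Ke^{t\phi}],Q)$ is concave. Its
derivative at $0$ is therefore at least its increment over $[0,1]$. By
\eqref{variation}, this says that
\begin{equation}\label{JA}
J_p(\sigma')\le\int A\,d\sigma'.
\end{equation}

We transfer \eqref{JA} to $\sigma_q$ as in the perturbation argument of Holley
and Stroock \cite{HoS}. Let
\[
E_p(z)=\frac{e^{pz}-1}p-z=pz^2\int_0^1(1-\tau)e^{p\tau z}\,d\tau\ge0.
\]
The integral formula shows that $E_q(z)\le\frac qpe^{\eps|z|}E_p(z)$.
Differentiation in $b$ shows that
\[
J_p(\sigma)=\min_{b\in\R}\int E_p(\psi-b)\,d\sigma,
\]
with the minimum attained at $b=\frac1p\log\int e^{p\psi}\,d\sigma$. Let $b$ be
the minimizer for $J_p(\sigma')$. It lies between $\min\psi$ and $\max\psi$, so
$|\psi-b|\le1/(4n)$. The density $w=d\sigma'/d\sigma_q$ satisfies
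$\max w/\min w\le e^{\eps/(4n)}$. Using \eqref{JA} and \eqref{Apos}, we obtain
\[
J_q(\sigma_q)\le\int E_q(\psi-b)\,d\sigma_q
\le\frac qp\,\frac{e^{\eps/(4n)}}{\min w}\,J_p(\sigma')
\le\frac qp\,e^{\eps/(2n)}\int A\,d\sigma_q.
\]
Since $q/p=1-\eps/p\le e^{-\eps/n}$, equation \eqref{DAJ} gives
\[
\mathcal D(K,M)\ge\left(1-e^{-\eps/(2n)}\right)\int A\,d\sigma_q
\ge\frac\eps{4n}\int A\,d\sigma_q.\qedhere
\]
\end{proof}

The integral of $A$ also controls the deficit in Minkowski's first inequality.
This leads to the main estimate.

\begin{proposition}\label{prop:monotone}
If $K,M\in\KG$ and $d(K,M)\le1/(4n)$, then
\[
d(K,M)^n\le\frac{C_n\,\kappa(K)^{n-q+2}}{n-q}
\int_{\Sph}\log\frac{h_M}{h_K}\,d(\Cb_K-\Cb_M).
\]
\end{proposition}

\begin{proof}
Dilate $M$ so that $V(M)=V(K)$. Then $\min\psi\le0\le\max\psi$, and
$|\phi|,|\psi|\le1/(4n)$. Let $\gamma$ and $r$ be as in
Lemma~\ref{lem:Diskant}. By \eqref{Cq} and H\"older's inequality,
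\[
1+\gamma=\int e^{\psi+A}\,d\sigma_n,\qquad
\int e^\psi\,d\sigma_n\le\left(\int e^{n\psi}\,d\sigma_n\right)^{1/n}=1.
\]
Since $e^{\psi+A}\le2$ and $d\sigma_n/d\sigma_q\le\kappa(K)^{n-q}$, we get
$\gamma\le1$ and
\[
\gamma\le\int\left(e^{\psi+A}-e^\psi\right)d\sigma_n
\le2\kappa(K)^{n-q}\int A\,d\sigma_q.
\]

The set $\{x:x+rM\subset K\}$ is nonempty, compact, convex, and $G$-invariant.
Its point nearest to the origin is fixed by $G$, so it is the origin. Hence
$r=e^{-\max\psi}$, and Lemma~\ref{lem:Diskant} yields
\[
\left(\tfrac12\max\psi\right)^n\le(1-r)^n\le(1+\gamma)^2-1\le3\gamma.
\]
Together with Proposition~\ref{prop:gap}, this gives
\[
(\max\psi)^n\le\frac{C_n\,\kappa(K)^{n-q+2}}{n-q}\,\mathcal D(K,M).
\]
As $\kappa(M)\le2\kappa(K)$, interchanging the bodies gives the same bound for
$(-\min\psi)^n$ in terms of $\mathcal D(M,K)$. Add the two bounds and note that
$\mathcal D(K,M)+\mathcal D(M,K)=\int\phi\,d(\Cb_K-\Cb_M)$.
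\end{proof}

\section{Uniqueness and stability for the $G$-invariant problem}

Concavity allows us to remove the restriction on $d(K,M)$.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We may assume that $d=d(K,M)>0$. Put
\[
t=\min\left\{1,\frac1{4nd}\right\},\qquad N=[h_Ke^{t\phi}]\in\KG,\qquad
\zeta=\log\frac{h_N}{h_K}.
\]
By the definition of the Wulff shape, $\zeta\le t\phi$ and
$\log(\rho_N/\rho_K)\ge t\psi$. The two left-hand sides have the same extreme
values, and so do the two right-hand sides. Therefore
\[
d(K,N)=\max\zeta-\min\zeta=td=\min\left\{d,\frac1{4n}\right\}.
\]
The function $F(\tau)=\frac1q\log\Wq([h_Ke^{\tau\phi}])$ is concave by
Lemma~\ref{lem:concave} with $Q=B^n$. By \eqref{variation}, and since
$\zeta=t\phi$ almost everywhere for $\Cb_N$,
\[
\int\zeta\,d\Cb_M\le tF'(1)\le tF'(t)=\int\zeta\,d\Cb_N.
\]
Proposition~\ref{prop:monotone}, applied to $K$ and $N$, now gives
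\[
(td)^n\le\frac{C_n\,\kappa(K)^{n-q+2}}{n-q}\int\zeta\,d(\Cb_K-\Cb_M).
\]
The oscillation of $\zeta$ is $td$, so the integral is at most
$td\,\|\Cb_K-\Cb_M\|_{TV}$. The Lipschitz constant of $\zeta$ is at most
$\kappa(K)+\kappa(N)\le3\kappa(K)$, so the integral is also at most
$3\kappa(K)\,d_W(\Cb_K,\Cb_M)$. This proves \eqref{TV} and \eqref{Wass}.

Now let $G$ be finite. Choose a polytope $K\in\KG$ and a vertex $x_0$ of
largest norm, and put $v=x_0/|x_0|$. For small $\tau>0$, let
\[
M_\tau=\{x\in K:\ip x{gv}\le|x_0|-\tau\text{ for all }g\in G\}\in\KG.
\]
The bodies $K$ and $M_\tau$ agree outside balls of radius $O(\tau)$ about the
points of $Gx_0$. Inside these balls their boundaries have area
$O(\tau^{n-1})$. Thus $\|\Cb_K-\Cb_{M_\tau}\|_{TV}=O(\tau^{n-1})$ by
\eqref{Cq}, whereas $d(K,M_\tau)\ge\tau/|x_0|$. So the power $n-1$ cannot be
lowered.
\end{proof}

\begin{remark}
The factor $1/(n-q)$ has the right order whenever $G$ has a proper invariant
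subspace $L$. Let $K=B_L+B_{L^\perp}$ and $M=2B_L+B_{L^\perp}$, where
$B_L=B^n\cap L$. Then $\Cb_K$ and $\Cb_M$ are convex combinations of the
uniform measures on $\Sph\cap L$ and $\Sph\cap L^\perp$. The coefficients are
smooth in $q$ and agree at $q=n$. Hence $\|\Cb_K-\Cb_M\|_{TV}=O(n-q)$, while
$d(K,M)=\log2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Clearly (ii) implies (i), and (iii) implies (ii) by
Proposition~\ref{prop:mass}. Assume (i). Lemma~\ref{lem:Shan} gives a solution
$K\in\KG$. If $M\in\KG$ is another, then $d(K,M)=0$ by
Theorem~\ref{thm:stable}. So $M$ is a dilate of $K$, and $\Wq(M)=\Wq(K)$ forces
$M=K$. This proves (iii).

Every orthogonal symmetry of $K$ preserves $\mu$. Conversely, let $G'\supset G$
be the group of all orthogonal symmetries of $\mu$. By (ii) and
Lemma~\ref{lem:Shan}, there is a $G'$-invariant solution, and by uniqueness it
is $K$.

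It remains to prove that the inverse map is continuous. Let $K_j,K\in\KG$ and
$\Cq(K_j,\cdot)\to\Cq(K,\cdot)$ weakly. Then $d_W(\Cb_K,\Cb_{K_j})\to0$. By
\eqref{Wass}, $a_jK\subset K_j\subset b_jK$ with $b_j/a_j\to1$. Since
$\Wq(K_j)\to\Wq(K)$, both $a_j$ and $b_j$ tend to $1$. Hence $K_j\to K$.
\end{proof}

\section{Solutions without symmetry}

Throughout this section, $s=n-q$. We compute dual curvature measures as
follows. Let $T$ be an invertible linear map, and let
$TK\subset\{\ell\le\beta\}$. Here $\ell(z)=\pm z_j+\ell_0(z')$, where $z'$
denotes the remaining $n-1$ coordinates and $\ell_0$ is convex and positively
$1$-homogeneous. On $F=TK\cap\{\ell=\beta\}$ we have
$\ip z{\nu_{TK}(z)}\,d\mathcal H^{n-1}(z)=\beta\,dz'$. Since $T$ multiplies
cone volumes by $|\det T|$, the contribution of $T^{-1}F$ to $\Cq(K,\cdot)$ is
\begin{equation}\label{face}
\frac\beta{n|\det T|}\int_F|T^{-1}z|^{-s}\,dz'.
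\end{equation}
By polar coordinates, this equals the integral of $\frac qn|x|^{-s}$ over the
union of the segments joining the origin to $T^{-1}F$.

The body constructed next is long and thin. It has one facet very close to the
origin and an opposite facet far from it. These two facets carry equal masses,
and the rest of the boundary carries almost none.

\begin{proposition}\label{prop:example}
Let $1<q\le n-1$ and $\eps>0$. There is $K\in\Ko$ such that $\Cq(K,\cdot)$ is
even and $\Cb_K(\{e_1,-e_1\})>1-\eps$.
\end{proposition}

\begin{proof}
Here $n\ge3$ and $1\le s<n-1$. Write $x=(y,r,w)\in\R\times\R\times\R^{n-2}$.
For $0<\eta\le1$, let $Tx=(y,t,w)$ with $t=y+\eta r$. Take parameters
\[
a>0,\qquad0\le b\le a,\qquad4a\le c\le\delta\le\tfrac1{10},
\]
and let $K=T^{-1}P$, where $P$ is defined by the six inequalities
\begin{align*}
(1^+)&\quad y\le a, & (1^-)&\quad {-y}\le1,\\
(2^+)&\quad |w|-t\le b, & (2^-)&\quad |w|+t\le2-\delta,\\
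(3^+)&\quad y+t\le c, & (3^-)&\quad {-y-t}\le1-\delta.
\end{align*}
On $P$ we have $|w|\le1$ and $-b\le t\le1+\delta$. If $b>0$, then $K\in\Ko$.
Let $F_i^\pm$ be the part of $P$ where $(i^\pm)$ is an equality, and let
$\beta_i^\pm$ be the right-hand side of $(i^\pm)$. We use the coordinates
$z'=(t,w)$ on $F_1^\pm$, and $z'=(y,w)$ on the other four sets. Up to the
common factor $\eta^{s-1}/n$, the contributions \eqref{face} are
\[
m_i^\pm=\beta_i^\pm\int_{F_i^\pm}g\,dz',\qquad
g=\left((t-y)^2+\eta^2(y^2+|w|^2)\right)^{-s/2}.
\]

The normals of $K$ on the three pairs of sets point in the directions
\[
\pm e_1,\qquad\mp(1,\eta,\omega)\quad(\omega\in S^{n-3}),\qquad\pm(2,\eta,0).
\]
Since $K$ is invariant under $O(n-2)$, the mass on the second pair is uniformly
distributed in $\omega$. So $\Cq(K,\cdot)$ is even if $m_i^+=m_i^-$ for
$i=1,2,3$. For fixed $\eta$ and $\delta$, the $m_i^\pm$ are continuous in
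$(a,b,c)$. This follows by dominated convergence from
$g\le\eta^{-s}|(y,w)|^{-s}$ and $s<n-1$.

\medskip\noindent\textit{Step 1. Estimates.}
Put $\Lambda=\int_0^1(\tau^2+\eta^2)^{-s/2}\,d\tau$. We claim that there is
$C>1$, depending only on $n$ and $q$, such that
\begin{gather}
\text{each of}\quad m_1^-,\quad\frac{m_2^-}{\delta^2},\quad
\frac{m_3^-}{\delta^{n-1}},\quad\frac{m_3^+}c
\quad\text{lies in }[C^{-1},C],\label{far}\\
C^{-1}\Lambda a^q\le m_1^+\le C(\Lambda a^q+a),\label{near1}\\
m_2^+\ge C^{-1}\Lambda a^q\quad\text{if }b=a.\label{near2}
\end{gather}

On $F_1^-$, $F_2^-$, and $F_3^-$ we have $1/2\le t-y\le3$, so $g$ is bounded
above and below there. The first three claims in \eqref{far} follow from these
inclusions in the coordinates $z'$:
\begin{align*}
F_1^-&\supset\{\tfrac14\le t\le\tfrac12,\ |w|\le\tfrac14\},\\
F_2^-&\supset\{0\le y+1\le\tfrac\delta4,\
\tfrac\delta2\le1-|w|\le\tfrac{3\delta}4\},\\
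F_2^-&\subset\{0\le y+1\le2\delta,\ 0\le1-|w|\le2\delta\},\\
F_3^-&\supset\{0\le y+1\le\tfrac\delta2,\ |w|\le\tfrac\delta2\},\\
F_3^-&\subset\{0\le y+1\le2\delta,\ |w|\le2\delta\}.
\end{align*}
On $F_3^+$ we have $t-y=c-2y\ge\max\{c/2,2|y|\}$, because $y\le a\le c/4$. Also
$|w|\le2c+|y|$. Hence $g\le5^s|(y,w)|^{-s}$ on $F_3^+$, and this bound is
locally integrable. On the other hand, $F_3^+$ contains
$\{-1/2\le y\le-1/4,\ |w|\le1/4\}$, where $g$ is bounded below. This proves
\eqref{far}.

On $F_1^+$, put $\tau=t-a$. Then $|\tau|\le1$ and $|w|\le|\tau|+2a$. Splitting
the following integral at $\tau=a$, we get
\[
m_1^+\le C_n\,a\int_0^1\frac{(\tau+a)^{n-2}}{(\tau^2+\eta^2a^2)^{s/2}}\,d\tau
\le C_n\,a\left(\Lambda a^{q-1}+\int_a^1\tau^{q-2}\,d\tau\right).
\]
Since $q>1$, this is the upper bound in \eqref{near1}. Finally, $F_1^+$
contains the set $\{0\le t-y\le a,\ |w|\le a\}$, and for $b=a$ the set $F_2^+$
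contains $\{0\le t-y\le a,\ a\le|w|\le2a\}$. On both sets $y^2+|w|^2\le5a^2$.
Integrating first in $t-y$ and then in $w$ gives the lower bounds in
\eqref{near1} and \eqref{near2}.

\medskip\noindent\textit{Step 2. Balancing the masses.}
Since $n\ge3$, we can fix $\delta$ so small that
\[
C\delta^{n-1}<\frac\delta C,\qquad C\delta^2<\frac1{4C^3},\qquad
2C^2\delta^2<\eps.
\]
Define $a_0<a_1$ by $\Lambda a_0^q=1/(4C^2)$ and $\Lambda a_1^q=2C^2$. Since
$s\ge1$, we have $\Lambda\to\infty$ and $a_1\to0$ as $\eta\to0$. Fix $\eta$ so
small that $4Ca_1<\delta^{n-1}/C$. Let $(a,b/a,c)$ range over the box
\[
[a_0,a_1]\times[0,1]\times[4a_1,\delta].
\]
By Step 1, and because $m_2^+=0$ when $b=0$, the following hold on the faces of
this box:
\begin{align*}
m_1^+&<m_1^-\quad\text{if }a=a_0, & m_1^+&>m_1^-\quad\text{if }a=a_1,\\
m_2^+&<m_2^-\quad\text{if }b=0, & m_2^+&>m_2^-\quad\text{if }b=a,\\
m_3^+&<m_3^-\quad\text{if }c=4a_1, & m_3^+&>m_3^-\quad\text{if }c=\delta.
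\end{align*}
By the Poincar\'e--Miranda theorem, $m_i^+=m_i^-$ for all $i$ at some point of
the box. At that point $b>0$, so $K\in\Ko$ and $\Cq(K,\cdot)$ is even.
Moreover,
\[
1-\Cb_K(\{e_1,-e_1\})\le\frac{m_2^-+m_3^-}{m_1^-}\le2C^2\delta^2<\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
For $1<q\le n-1$, the supremum is $1$ by Proposition~\ref{prop:example}, and
the last assertion then follows from Proposition~\ref{prop:mass}. For $q\le1$,
apply Lemma~\ref{lem:Shan} with $G=\{\pm I\}$ to
$\delta_e+\delta_{-e}+\eps\mathcal H^{n-1}$ and let $\eps\to0$.

Now let $n-1<q\le n$, so that $0\le s<1$. Let $K\in\Ko$, and let $R\theta$,
with $\theta\in\Sph$, be a point of $K$ of largest norm. The width of $K$ in
the direction $\theta$ is at least $R$. So the sections of $K$ orthogonal to
$\theta$ have area at most $S=nV(K)/R$. For measurable $E\subset K$, it follows
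that
\[
R^{-s}V(E)\le\int_E|x|^{-s}\,dx\le\int_E|\ip x\theta|^{-s}\,dx
\le2S\int_0^{V(E)/(2S)}\tau^{-s}\,d\tau.
\]
Apply this to $K$ and to the cones over subsets of $\partial K$. With
$C=(2n)^s/(1-s)$ and $\overline V_K=V_K/V(K)$, we find that
\begin{equation}\label{compare}
C^{-1}\,\overline V_K(\omega)\le\Cb_K(\omega)
\le C\,\overline V_K(\omega)^{1-s}
\end{equation}
for every Borel set $\omega\subset\Sph$.

Put $v_\pm=\overline V_K(\{\pm e\})$, and suppose that both are positive. We
recall an inequality of B\"or\"oczky and Heged\H us \cite{BHeg}. Let
$\varrho^{n-1}=S_K(\{-e\})/S_K(\{e\})$. Applying the Brunn--Minkowski
inequality to the sections of $K$ orthogonal to $e$ and integrating gives
\begin{equation}\label{antipodal}
1\ge\sum_{i=0}^{n-1}\left(v_+\varrho^i+v_-\varrho^{-i}\right)
\ge v_++v_-+2(n-1)\sqrt{v_+v_-}.
\end{equation}
If the supremum were $1$, then $\Cb_K(\{e\})=\Cb_K(\{-e\})\to1/2$ along a
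sequence of bodies. By \eqref{compare}, $v_+$ and $v_-$ would stay bounded away
from zero while $v_++v_-\to1$. This contradicts \eqref{antipodal}.
\end{proof}

A simpler use of \eqref{face} shows that uniqueness requires the hypothesis on
$G$.

\begin{proposition}\label{prop:fixed}
Let $0<q<n$. If $G\subset O(n)$ has a nonzero fixed point, then two distinct
bodies in $\KG\cap\Ko$ have the same $q$-th dual curvature measure.
\end{proposition}

\begin{proof}
We may assume that $G$ fixes $e_1$. For $\eta>0$ and $0<\lambda<1$, the double
cone
\[
K=\{(r,w)\in\R\times\R^{n-1}:|\eta r-\lambda|+|w|\le1\}
\]
and its reflection $-K$ are distinct members of $\KG\cap\Ko$. It suffices to
make $\Cq(K,\cdot)$ even. By \eqref{face}, this holds when $m^+=m^-$, where
$m^\pm=(1\pm\lambda)I^\pm$ and
\[
I^\pm=\int_0^1(1-\tau)^{n-2}
\left((\lambda\pm\tau)^2+\eta^2(1-\tau)^2\right)^{-s/2}d\tau.
\]

First set $\eta=0$ in these integrals. If $s\ge1$, then $I^-=\infty$ and
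$I^+<\infty$. If $s<1$, then $I^+\le1/(1-s)$. The integrand of $I^-$ dominates
that of $I^+$, and the interval $[\lambda/2,\lambda]$ shows that
$I^--I^+\ge c\lambda^{1-s}$ for $\lambda\le1/2$, with $c=c(n,q)>0$. In either
case $m^->m^+$ for some small $\lambda$. By monotone convergence, this remains
true for some $\eta>0$, which we now fix.

As $\lambda\to1$, the mass $m^+$ stays bounded away from zero. On the other
hand $m^-\to0$, because it is a fixed multiple of the integral of $|x|^{-s}$
over a set of volume $O(1-\lambda)$. By continuity, $m^+=m^-$ for some
$\lambda\in(0,1)$.
\end{proof}

Theorem~\ref{thm:example} does not decide whether invariant data must satisfy
the mass bounds when $q$ is close to $n$, and we leave this open.

\medskip
\noindent\textbf{Question.}
For which $q\in(n-1,n)$ does every even dual curvature measure $\Cq(K,\cdot)$,
$K\in\Ko$, satisfy \eqref{mass}?

\end{document}
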